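\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\z}{{\mathcal Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lt}{\otimes^{L}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
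\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Fusion products and Garsia--Haiman rings]{Fusion products in two variables and the defining relations of the Garsia--Haiman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit generators for the defining ideal of the Garsia--Haiman ring of an arbitrary partition and, more generally, equations for the isospectral Hilbert scheme of the plane. Each generator is a symmetric function of a subset of the points, obtained as a divided difference of a determinant. When one set of variables is set to zero, the generators become Tanisaki's relations for the cohomology of a Springer fiber. Schur--Weyl duality turns them into defining relations for the fusion product of vector representations of $\gl_n$ placed at arbitrary distinct points of the plane. We also show that the relations which involve exactly $k$ points are governed by prime parking functions, and that the $i$-th syzygies contain only Specht modules with at most $i+1$ rows. The proofs rest on a resolution of the resultant ideal on a product of two Hilbert schemes.
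\end{abstract}

\maketitle

\section{Introduction}

Feigin and Loktev \cite{FL} attached a graded module, the fusion product, to any collection of evaluation modules of a current algebra at distinct points of the line. For symmetric powers of the vector representation $\pi$ of $\mathfrak{sl}_n$, Kedem \cite{K} identified this graded space with $(\pi^{\otimes N}\otimes R_\mu)^{S_N}$. Here $\mu$ is a partition of $N$ and $R_\mu$ is the cohomology ring of the corresponding Springer fiber. Two facts about $R_\mu$ make the identification effective. First, its graded multiplicities are Kostka polynomials. Second, it has a presentation \cite{DP,T,GP}: it is the quotient of $\C[x_1,\dots,x_N]$ by the complete symmetric functions
\begin{equation}\label{tanisaki}
h_r(x_a: a\in S),\qquad r>\mu'_1+\cdots+\mu'_{|S|}-|S|,
\end{equation}
where $S$ runs through the non-empty subsets of $\{1,\dots,N\}$.

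When the line is replaced by the plane, the place of $R_\mu$ is taken by the ring of Garsia and Haiman \cite{GH}. This is the quotient of $\C[x_1,y_1,\dots,x_N,y_N]$ by the ideal of polynomials which, as differential operators, annihilate
$$
\Delta_\mu=\det\big(x_a^{i}y_a^{j}\big)_{1\le a\le N,\ (i,j)\in\mu}.
$$
The counterpart of the first fact is Haiman's theorem \cite{H1}: the ring has dimension $N!$, and its multiplicities are the Kostka--Macdonald polynomials. Recently Khoroshkin and Makedonskyi \cite{KM} described its Schur--Weyl dual as an iterated fusion product, and Guo, Kang, Su and Xiong \cite{GKSX} proved the formulas of \cite{BG} for intersections of Garsia--Haiman modules.

As far as we know, the second fact has had no counterpart. The ideal is defined as the kernel of a linear map, and the description of the isospectral Hilbert scheme in \cite{H1} is of the same kind. Generators have been found for special shapes, such as hooks \cite{Av}. For general shapes, the explicit results we know concern the components of extreme degree in one set of variables \cite{AB,Ch}.

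In this paper we give generators for all shapes. The Garsia--Haiman ring belongs to a family of rings $R(I)$ indexed by the ideals $I\subset\C[x,y]$ of colength $N$, where it corresponds to a monomial ideal $I_\mu$. We treat the whole family. For $f=(f_1,\dots,f_k)$ with $f_i\in\C[x,y]$, and for $p\in\C[y]$, put
\begin{equation}\label{D}
D_p(f;u)=\frac{\det\big(f_i(u-p(y_a),\,y_a)\big)_{1\le i,a\le k}}{\det\big(y_a^{\,i-1}\big)_{1\le i,a\le k}} .
\end{equation}
This is a polynomial in $u,y_1,\dots,y_k$. Let $T_p(f)$ be the result of the linear substitution
\begin{equation}\label{T}
u^r\ \longmapsto\ h_{r-k+1}\big(x_1+p(y_1),\dots,x_k+p(y_k)\big)
\end{equation}
in $D_p(f;u)$, where $h_r=0$ for $r<0$. It is a symmetric function of $k$ points of the plane. Our main result, Theorem \ref{main}, is that {\em the defining ideal of $R(I)$ is generated by the polynomials $T_p(f)$ with $f_1,\dots,f_k\in I$, evaluated on all subsets of $k$ points, for $1\le k\le N$.} Finitely many explicit choices of $f$ suffice. For $I=I_\mu$, putting $y_a=0$ gives back \eqref{tanisaki}.

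Two consequences are the equations of the isospectral Hilbert scheme, and defining relations for the fusion product of vector representations at any $N$ distinct points of the plane. Like the one-variable relations of Chari and Venkatesh \cite{CV}, the latter are polynomials in the currents of one root vector.

Our list of generators is not minimal, but we determine the space of new relations which appear among $k$ points (Theorem \ref{count}). If the steps of the diagram $\mu$ have length at least $k$, its character is the generating function of prime parking functions of size $k$, labeled by the generators of $I_\mu$. We also prove that
$$
\Tor_i^{\C[x_1,y_1,\dots,x_N,y_N]}(R(I),\C)
$$
contains only Specht modules with at most $i+1$ rows (Theorem \ref{rows}).

All of these results come from one isomorphism, Theorem \ref{key}. It says that a complex built from the relations among $k$ points is obtained from $I^{\otimes k}$ by twisting with a line bundle on the Hilbert scheme of $k$ points. On the level of characters this is a form of an identity of Garsia, Haiman and Tesler \cite{GHT}. We use Haiman's theorem and the equivalence of Bridgeland, King and Reid \cite{BKR}, and we do not reprove either. Two ideas are borrowed from \cite{H2}: proving exactness by induction away from the punctual Hilbert scheme, and testing sections at curvilinear ideals. Krug \cite{Kr} has shown how useful it is to run the equivalence in the direction taken here.

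The plan is as follows. Section 2 defines the graded tensor product in two variables, and Section 3 collects what we need about $R(I)$ and the Hilbert scheme. In Section 4 we resolve the resultant ideal, and in Section 5 we compare it with the relations among $k$ points. Section 6 contains the proof of the main theorem. Section 7 treats syzygies and the number of relations. In Section 8 we return to the graded tensor product.

\section{The graded tensor product in two variables}

Let $A=\C[x,y]$. We regard $A_k=A^{\otimes k}$ as the ring of polynomials in the points $z_a=(x_a,y_a)$, $a\in[k]=\{1,\dots,k\}$. The group $S_k$ permutes the points. If $\varphi\in A_k$ is symmetric and $S\subset[N]$ has $k$ elements, then $\varphi(z_S)\in A_N$ denotes $\varphi$ evaluated at the points $z_a$, $a\in S$. We write $\e$ for the sign representation and $M^\e=(M\otimes\e)^{S_k}$.

Let $\pi$ be the vector representation of $\gl_n$, $n\ge2$, with basis $v_0,\dots,v_{n-1}$. For $\zeta\in\C^2$, evaluation at $\zeta$ makes $\pi$ a module $\pi[\zeta]$ over $\gl_n\otimes A$. The enveloping algebra of $\gl_n\otimes A$ is graded by the total degree in $x$ and $y$. Put $w=v_0^{\otimes N}$.

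\begin{defn}
Let $\z=(\zeta_1,\dots,\zeta_N)$ be distinct points of $\C^2$. The graded tensor product $\F^*(\z)$ is the associated graded module of $\pi[\zeta_1]\otimes\cdots\otimes\pi[\zeta_N]$ for the filtration by the subspaces $U^{\le d}(\gl_n\otimes A)\,w$.
\end{defn}

Following \cite{K,FL2}, we compare it with the graded module
$$
V_N=(\pi^{\otimes N}\otimes A_N)^{S_N},
$$
the global Weyl module, which also contains $w$. Let $F\in\gl_n$ be the matrix unit taking $v_0$ to $v_1$. For a symmetric polynomial $\varphi=\sum g_1\otimes\cdots\otimes g_k\in A_k$, put
\begin{equation}\label{Fphi}
F(\varphi)=\sum (F\otimes g_1)\cdots(F\otimes g_k)\in U(\gl_n\otimes A).
\end{equation}

\begin{lem}\label{SW}
Take any family of symmetric polynomials $\varphi$, each in some number $k\le N$ of points, and let $J\subset A_N$ be the ideal generated by all the $\varphi(z_S)$. Then $(\pi^{\otimes N}\otimes J)^{S_N}$ is the submodule of $V_N$ generated by the vectors $F(\varphi)w$.
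\end{lem}

\begin{proof}
The symmetric tensors in $(\End\pi\otimes A)^{\otimes N}$ are spanned by the powers $X^{\otimes N}$. Newton's identities express $X^{\otimes N}$ through the operators by which $X,X^2,\ldots\in\gl_n\otimes A$ act. Hence every symmetric tensor comes from the enveloping algebra.

Let $v_S\in\pi^{\otimes N}$ have $v_1$ in the positions $S$ and $v_0$ elsewhere. Then
$$
F(\varphi)w=k!\sum_{|S|=k}v_S\otimes\varphi(z_S),
$$
which lies in the submodule $(\pi^{\otimes N}\otimes J)^{S_N}$. Given $v\in\pi^{\otimes N}$ and $\psi\in A_N$, let $Y$ be the operator taking $v_{[k]}$ to $v$ and the other basis vectors to zero. The symmetrization of $Y\otimes\psi$ takes $F(\varphi)w$ to $k!$ times the symmetrization of $v\otimes\psi\varphi(z_{[k]})$. Such vectors span $(\pi^{\otimes N}\otimes J)^{S_N}$.
\end{proof}

The case $k=0$, $\varphi=1$ shows that $w$ generates $V_N$. Let $\C[S_N\z]$ be the ring of functions on the orbit of $\z$ in $\C^{2N}$, filtered by degree. The tensor product of the modules $\pi[\zeta_a]$ is the quotient $(\pi^{\otimes N}\otimes\C[S_N\z])^{S_N}$ of $V_N$, and its filtration is induced by the grading of $V_N$. Therefore
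\begin{equation}\label{fusion}
\F^*(\z)\simeq\big(\pi^{\otimes N}\otimes\gr\C[S_N\z]\big)^{S_N}.
\end{equation}

\section{Polynomial $S_N$-representations and the Hilbert scheme}

Let $I\subset A$ be an ideal of colength $N$. Define $J(I)$ to be the largest ideal of $A_N$ contained in the kernel of the linear map $A^{\otimes N}\to\Lambda^N(A/I)$, and put
$$
R(I)=A_N/J(I).
$$
We identify a partition $\mu$ with its diagram $\{(i,j): i\ge0,\ 0\le j<\mu_{i+1}\}$. Let $I_\mu$ be spanned by the monomials $x^iy^j$ with $(i,j)\notin\mu$. For $I=I_\mu$ the above map is proportional to $\varphi\mapsto(\varphi(\partial)\Delta_\mu)(0)$, so $R(I_\mu)$ is the Garsia--Haiman ring. In characters, $t$ and $q$ record the degrees in $x$ and $y$.

The ideals $I$ are the points of the Hilbert scheme $H_N$. It is smooth and irreducible of dimension $2N$ \cite{Fo}, and projective over $\C^{2N}/S_N$. For $N\ge1$, the ideals supported at the origin form an irreducible subvariety $Z_N$ of dimension $N-1$ \cite{Br}. It follows that quasi-coherent sheaves on $H_N$ have no cohomology above degree $N-1$. Let $\I\subset\OO\otimes A$ be the universal ideal, let $B=(\OO\otimes A)/\I$, and let $\OO(1)=\Lambda^NB$.

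The isospectral Hilbert scheme $X_N\subset H_N\times\C^{2N}$ is the closure, with its reduced structure, of the set of tuples $(I,\zeta_1,\dots,\zeta_N)$ in which the $\zeta_a$ are distinct and $I$ is their ideal. It is finite over $H_N$. Let $P_N$ be the direct image of its structure sheaf. This is a quotient of $\OO\otimes A_N$, and in fact of $B^{\otimes N}$.

\begin{thm}\cite{H1}\label{haiman}
The sheaf $P_N$ is locally free. Its fiber at $I$ is $R(I)$, which is a regular representation of $S_N$. The Frobenius character of $R(I_\mu)$ is the modified Macdonald polynomial $\widetilde H_\mu=\sum_\lambda\widetilde K_{\lambda,\mu}(q,t)s_\lambda$.
\end{thm}

The description of the fiber is usually stated for monomial ideals, and the general case follows from this one. Indeed, $P_N$ is the image of a map of bundles $B^{\otimes N}\to(B^{\otimes N})^*\otimes\OO(1)$ whose image at $I$ is $R(I)$. The rank of this map is $N!$ generically and at the monomial ideals. It is therefore $N!$ everywhere, since every torus orbit has a monomial ideal in its closure.

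For a complex $E$ on $H_k$ and a complex $M$ of $S_k$-equivariant $A_k$-modules, put
$$
\Phi(E)=R\Gamma(H_k,P_k\otimes E),\qquad \Psi(M)=(P_k\Lt_{A_k}M)^{S_k}.
$$

\begin{thm}\cite{BKR,H2}\label{bkr}
The functor $\Phi$ is an equivalence from the bounded derived category of coherent sheaves on $H_k$ to that of finitely generated $S_k$-equivariant $A_k$-modules. Its inverse is $\Phi^{-1}(M)=\Psi(M\otimes\e)\otimes\OO(-1)$.
\end{thm}

In particular $\Psi$ is an equivalence. We also use these functors with parameters, between sheaves on $H_N\times H_k$ and on $H_N\times\C^{2k}$. They commute with derived restriction to a point of $H_N$. The functors $\Phi$ and $\Phi^{-1}$ remain inverse to each other, because the adjunction maps can be tested on fibers. Define
$$
\nabla(M)=\Phi\big(\Phi^{-1}(M)\otimes\OO(1)\big).
$$
Since $\Phi$ takes the skyscraper sheaf at $I_\mu$ to $R(I_\mu)$, this functor acts on the characters of finite-dimensional bigraded modules by the operator $\nabla\widetilde H_\mu=t^{n(\mu)}q^{n(\mu')}\widetilde H_\mu$ of \cite{BG}. Here $n(\mu)=\sum_i(i-1)\mu_i$.

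One chart of $H_k$ will be used explicitly. The ideals modulo which $1,y,\dots,y^{k-1}$ is a basis form an open set $U$. They are the ideals $(x+p(y),\chi(y))$, where $p=p_0+\cdots+p_{k-1}y^{k-1}$ and $\chi$ is monic of degree $k$. The coefficients of $p$ and $\chi$ are coordinates on $U$, and
\begin{equation}\label{chart}
\begin{gathered}
\Gamma(U,P_k)=\C[p_0,\dots,p_{k-1},y_1,\dots,y_k],\\
x_a=-p(y_a),\qquad \chi(y)=\textstyle\prod_a(y-y_a).
\end{gathered}
\end{equation}
Let $\Sigma\subset U$ be the subvariety $p=0$. Thus $P_k|_\Sigma=A_k/(x_1,\dots,x_k)$.

For $0\le j\le N$, let $P_N^{(j)}$ be the image of $\OO\otimes A_j$ in $P_N$, and let $X_N^{(j)}=\Spec P_N^{(j)}\subset H_N\times\C^{2j}$.

\begin{lem}\label{partial}
{\rm (a)} The sheaf $P_N^{(j)}$ is locally free, with fiber $A_j/(J(I)\cap A_j)$ at $I$. The natural map $\Lambda^jB\to(P_N^{(j)})^\e$ is an isomorphism.

{\rm (b)} The variety $X_N^{(j)}$ is integral and Cohen--Macaulay of dimension $2N$. Its fiber over a point of $\C^{2j}$ with exactly $r$ distinct entries has dimension at most $2N-j-r$.
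\end{lem}

\begin{proof}
Let $S_{N-j}$ permute the last $N-j$ points. Its invariants in $A_N$ are generated over $A_j$ by the sums $\sum_{a>j}g(z_a)$, $g\in A$. In $P_N$ such a sum equals ${\rm tr}_B(g)-\sum_{a\le j}g(z_a)$. Hence $P_N^{(j)}$ is the direct summand of $S_{N-j}$-invariants in $P_N$. Its sign component has rank $\binom Nj$ and is a quotient of $\Lambda^jB$. This proves (a), and the first assertion of (b) follows.

The fiber in (b) consists of ideals having positive multiplicities at the $r$ given points, with sum $m\ge j$. For fixed $m$, these ideals form a set of dimension $(m-r)+2(N-m)$.
\end{proof}

Finally, we need a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Complexes are graded cohomologically. A complex over a local ring has {\em projective dimension at most $l$} if it is quasi-isomorphic to a bounded complex of finite free modules in degrees $\ge-l$. This holds for a bounded complex whose term of degree $j$ has projective dimension at most $l+j$ for every $j$.

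\begin{lem}\label{depth}
Let $E$ be a bounded complex of coherent sheaves on a Cohen--Macaulay variety, and let $\HH^i(E)$ be its lowest non-zero cohomology sheaf. Let $\p$ be an associated point of this sheaf, of codimension $d$. If $E_\p$ has projective dimension at most $l$, then $i\ge d-l$.
\end{lem}

\begin{proof}
The local cohomology at $\p$ of a free module vanishes below degree $d$. So that of $E_\p$ vanishes below degree $d-l$. In degree $i$ it is $H^0_\p(\HH^i(E)_\p)$, which is not zero.
\end{proof}

\section{The resultant ideal}

In this section $N,k\ge0$ are arbitrary, and we work on $H_N\times H_k$. The objects $I$, $\I$, $B$ belong to the first factor, and $I'$, $\I'$, $B'$, $\OO'(1)$ to the second. Consider the coherent sheaf
$$
\M=(\OO\otimes A)/(\I+\I').
$$
It is supported where the two subschemes meet. We call its zeroth Fitting ideal $\G\subset\OO$ the {\em resultant ideal}. The definition is symmetric in the two factors. Since $\M$ is the cokernel of $\I\to B'$,
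\begin{equation}\label{fitting}
\G\otimes\OO'(1)={\rm image}\,\big(\Lambda^k\I\to\Lambda^kB'\big).
\end{equation}

Let $\I^{\otimes k}$ be the tensor power of $\I$ over $\OO_{H_N}$. It is an $S_k$-equivariant coherent sheaf on $H_N\times\C^{2k}$, flat over $H_N$.

\begin{lem}\label{product}
{\rm (a)} The inclusion $\I^{\otimes k}\subset\OO\otimes A_k$ induces an isomorphism $\Phi^{-1}(\I^{\otimes k})\simeq\G$. The projective dimension of $\G$ is at most $k$.

{\rm (b)} The map $\G\to\OO$ remains injective after restriction to $H_N\times\Sigma$.
\end{lem}

\begin{proof}
Let $Y=H_N\times X_k$, and let $E$ be the derived pull-back of $\I^{\otimes k}$ to $Y$. By flatness, $E$ is the derived tensor product of the pull-backs of $\I$ under the $k$ maps $(I,z_a):Y\to H_N\times\C^2$. On $H_N\times\C^2$ the ideal $\I$ has projective dimension at most one, since $B$ is Cohen--Macaulay of codimension two. So $E$ has projective dimension at most $j$ at a point where exactly $j$ of the $z_a$ lie in the zero set of $I$.

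For $j>0$, such points have codimension at least $j+1$. To see this, suppose that the $j$ points in question take $r\ge1$ distinct values. By Lemma \ref{partial}(b), this is a condition of codimension at least $j-r$ on $X_k$. By the same lemma, vanishing at $r$ given points is a condition of codimension at least $2r$ on $H_N$. The total is at least $j+r$.

The complex $E$ lies in degrees $\le0$. Lemma \ref{depth} therefore gives $j=0$ at each associated point of its lowest cohomology sheaf. At such a point $E\to\OO_Y$ is an isomorphism. Thus $E$ is a sheaf in degree zero, and it embeds in $\OO_Y$.

Push $E$ forward along the finite flat map $Y\to H_N\times H_k$ and take the sign component. The result is $\Psi(\I^{\otimes k}\otimes\e)$. It has projective dimension at most $k$, and it embeds in $P_k^\e=\Lambda^kB'$. As $P_k$ is a quotient of $\OO\otimes A_k$, the image is \eqref{fitting}. This proves (a).

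For (b), replace $Y$ by the inverse image of $H_N\times\Sigma$, which is $H_N\times\C^k$. The codimension estimate still holds, and the same argument applies.
\end{proof}

\begin{lem}\label{wedge}
For $j\le\min(N,k)$, the complex $P_N^{(j)}\Lt_{A_j}P_k^{(j)}$ is a sheaf in degree zero, with sign component $\Lambda^j\M$. The projective dimension of $\Lambda^j\M$ is at most $2j$.
\end{lem}

\begin{proof}
The complex is the Koszul complex, on $X_N^{(j)}\times X_k^{(j)}$, of the $2j$ functions which define the fiber product over $\C^{2j}$. By Lemma \ref{partial}(b), the part of this fiber product over the tuples with $r$ distinct entries has dimension at most
$$
2r+(2N-j-r)+(2k-j-r)=2N+2k-2j.
$$
The ambient variety is Cohen--Macaulay, so the functions form a regular sequence. Hence the sign component of the Koszul complex is a locally free resolution of length $2j$ on $H_N\times H_k$.

The sheaf it resolves is the quotient of $\OO\otimes A_j^\e=\OO\otimes\Lambda^jA$ by the sign components of the ideals of $X_N^{(j)}$ and $X_k^{(j)}$. By Lemma \ref{partial}(a), these are $\I\wedge\Lambda^{j-1}A$ and $\I'\wedge\Lambda^{j-1}A$. The quotient is $\Lambda^j\M$.
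\end{proof}

Exterior multiplication by $1\in\M$ makes $\Lambda^\bullet\M$ a complex. As $\G$ annihilates $\M$, this complex can be augmented by $\G$.

\begin{thm}\label{resultant}
The complex
\begin{equation}\label{res}
0\to\G\to\OO\to\M\to\Lambda^2\M\to\Lambda^3\M\to\cdots
\end{equation}
is exact.
\end{thm}

\begin{proof}
We use induction on $N+k$. By symmetry we may assume $k\le N$. If $k=0$, then $\M=0$ and $\G=\OO$. If $k=1$, the complex is $0\to\I\to\OO\to B\to0$ on $H_N\times\C^2$. Now let $k\ge2$. Place $\Lambda^j\M$ in degree $j$; it vanishes for $j>k$.

We first check exactness in degrees $k-1$ and $k$. The complex $\Lambda^\bullet\M$ is the quotient of the exact complex $\Lambda^\bullet B'$ by the subcomplex $\I B'\wedge\Lambda^{\bullet-1}B'$. So it is enough to show that
$$
\I B'\wedge\Lambda^{k-1}B'=1\wedge\I B'\wedge\Lambda^{k-2}B'.
$$
Choose a local basis $b_1=1,b_2,\dots,b_k$ of $B'$. The left side becomes the ideal generated by all coordinates of elements of $\I B'$. The right side becomes the ideal $\mathfrak a$ generated by all coordinates but the first. If $f=\sum c_ib_i\in\I B'$, then $fb_2\in\I B'$ and $fb_2\equiv c_1b_2$ modulo $\mathfrak aB'$. Hence $c_1\in\mathfrak a$, as required.

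Next, suppose that the union of the supports of $I$ and $I'$ has at least two points, and divide it into two non-empty parts. Taking unions of subschemes with disjoint supports gives an \'etale map from an open subset of
$$
(H_{N_1}\times H_{k_1})\times(H_{N_2}\times H_{k_2})
$$
onto a neighborhood of $(I,I')$, where $N_i+k_i<N+k$. The sheaf $\M$ pulls back to $\M_1\oplus\M_2$. Therefore $\Lambda^\bullet\M$ pulls back to $\Lambda^\bullet\M_1\boxtimes\Lambda^\bullet\M_2$, and $\G$ to $\G_1\boxtimes\G_2$. By induction, \eqref{res} is exact at $(I,I')$.

The cohomology of \eqref{res} is thus supported where $I$ and $I'$ are concentrated at one common point. This locus has codimension $N+k$. By Lemmas \ref{product} and \ref{wedge}, the complex has projective dimension at most $k+1$. If it were not exact, Lemma \ref{depth} would place its lowest cohomology in a degree at least $N-1\ge k-1$. We have excluded this.
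\end{proof}

\section{The relations among $k$ points}

Let $1\le k\le N$. For $S\subset[k]$, let $\J_S\subset\OO_{H_N}\otimes A_k$ be the ideal generated by the polynomials in the points $z_a$, $a\in S$, which vanish on $X_N$. Thus $\J_\emptyset=0$, and
$$
Q_S=(\OO\otimes A_k)/\J_S\simeq P_N^{(|S|)}\otimes A_{k-|S|}.
$$
These sheaves are flat over $H_N$. We write $J_S\subset A_k$ for the fiber of $\J_S$ at $I$, so that $J_{[k]}=J(I)\cap A_k$. The relations among $k$ points, modulo those among fewer points, form the module
$$
K_k(I)=J_{[k]}\Big/\sum_{S\subsetneq[k]}J_S .
$$

Let $\omega_1,\dots,\omega_k$ be anticommuting variables of degree one, permuted by $S_k$, and let $\omega_S$ be the ordered product over $S$. Multiplication by $\omega_1+\cdots+\omega_k$ is the differential in each term of the exact sequence of complexes
\begin{equation}\label{cube}
0\to\bigoplus_S\J_S\,\omega_S\to\OO\otimes A_k\otimes\Lambda(\omega)\to C_k\to0,
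\qquad C_k=\bigoplus_SQ_S\,\omega_S .
\end{equation}
The middle complex is exact. For the fiber $C_k(I)$ at $I$ this gives
\begin{equation}\label{top}
H^k(C_k(I))=0,\qquad H^{k-1}(C_k(I))=K_k(I)\otimes\e .
\end{equation}

\begin{thm}\label{key}
There is an isomorphism $\Psi(C_k)\simeq\G$, under which the projection of $C_k$ to its term $\OO\otimes A_k$ of degree zero becomes the inclusion $\G\subset\OO$. Consequently
\begin{equation}\label{nabla}
C_k\otimes\e\simeq\Phi\big(\G\otimes\OO'(-1)\big)\simeq\nabla^{-1}(\I^{\otimes k}).
\end{equation}
\end{thm}

\begin{proof}
The term $C_k^j$ is induced from the module $Q_{[j]}\,\omega_{[j]}$ of $S_j\times S_{k-j}$. By Frobenius reciprocity and Lemma \ref{wedge},
$$
\Psi(C_k^j)=\big(P_N^{(j)}\Lt_{A_j}P_k^{(j)}\big)^\e=\Lambda^j\M .
$$
Here $g_1\wedge\cdots\wedge g_j$ corresponds to $\prod_i\big(\sum_ag_i(z_a)\omega_a\big)$, so the differential is exterior multiplication by $1$. Each term is sent to a sheaf in degree zero, and hence $\Psi(C_k)=\Lambda^\bullet\M$. Now apply Theorem \ref{resultant}. Formula \eqref{nabla} follows from Theorem \ref{bkr} and Lemma \ref{product}(a).
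\end{proof}

All these maps are equivariant for the torus which scales $x$ and $y$. Let $\G_I=\Psi(C_k(I))$. This is the derived restriction of $\G$ to $\{I\}\times H_k$, so it lies in degrees $\le0$.

\begin{cor}\label{diagonal}
The $A_k$-module $K_k(I)$ is supported on the diagonal $z_1=\cdots=z_k$, and $S_k$ acts trivially on its fibers.
\end{cor}

\begin{proof}
By \eqref{top} and \eqref{nabla},
$$
K_k(I)=H^{k-1}\big(H_k,\ P_k\otimes\HH^0(\G_I)\otimes\OO(-1)\big).
$$
This is the $(k-1)$-st direct image of a sheaf under $X_k\to\C^{2k}$. Away from the diagonal, the fibers of this map have dimension less than $k-1$, which proves the first assertion.

Let $\m\subset A_k$ be the ideal of a point of the diagonal. The functor $H^{k-1}$ is right exact, so $K_k(I)/\m K_k(I)$ is given by the same formula with $P_k/\m P_k$ in place of $P_k$. This sheaf is a quotient of $\OO$, on which $S_k$ acts trivially.
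\end{proof}

\section{Generators of the defining ideal}

For a polynomial $D(u)$, the divided difference $D[u_1,\dots,u_j]$ is obtained by the substitution $u^r\mapsto h_{r-j+1}(u_1,\dots,u_j)$. It satisfies
\begin{align}
D[u_1,\dots,u_j]&=\sum_a D(u_a)\prod_{b\ne a}(u_a-u_b)^{-1},\label{lagrange}\\
D[u_1,\dots,u_j]&=D[0,u_2,\dots,u_j]+u_1D[0,u_1,\dots,u_j].\label{newton}
\end{align}
In this notation $T_0(f)=D[x_1,\dots,x_k]$, where $D(u)=D_0(f;u)$ is defined in \eqref{D}. The polynomial $T_p(f)$ is $T_0(f)$ computed in the coordinates $(x+p(y),y)$ of the plane. It is multilinear in $f$, and it does not change when a constant is added to $p$.

\begin{lem}\label{hold}
Let $f_1,\dots,f_k$ be sections of $\I$ over an open subset of $H_N$, and let $D(u)=D_0(f;u)$. Then $D[x_S]\in\J_S$ for every non-empty $S\subset[k]$. Moreover, $T_p(f)\in\J_{[k]}$ for every $p$.
\end{lem}

\begin{proof}
The variety $\Spec Q_S$ is integral. On a dense open subset of it, the $x_a$ are distinct and so are the $y_a$. There $D(x_a)=0$ for $a\in S$, because $f_i(x_a,y_a)=0$ for all $i$. So $D[x_S]$ vanishes by \eqref{lagrange}. The last assertion is the case $S=[k]$, in the coordinates $(x+p(y),y)$.
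\end{proof}

To prove that these relations suffice, we test $K_k(I)$ against the module $\C=A_k/\m$. From now on $\m$ is the ideal of the origin. Put
$$
\W=\Psi(\C\otimes\e)[1-k]=(P_k\Lt_{A_k}\C)^\e[1-k].
$$
The variety $Z_k\cap U$ is the affine space of the ideals
$$
I'_p=(x+p(y),\,y^k),\qquad p(0)=0,\quad\deg p<k .
$$

\begin{lem}\label{W}
The restriction of $\W$ to $U$ is the structure sheaf of the reduced variety $Z_k\cap U$. On $H_k$, the complex $\W$ lies in degrees $\ge0$, and the only associated point of $\HH^0(\W)$ is the generic point of $Z_k$.
\end{lem}

\begin{proof}
We compute with the Koszul complex of the functions $x_a,y_a$ on $P_k$. In \eqref{chart} the $y_a$ form a regular sequence, and modulo them every $x_a$ equals $-p_0$. Hence the $i$-th Koszul homology on $U$ is $\C[p_1,\dots,p_{k-1}]\otimes\Lambda^i\mathfrak h$, where $\mathfrak h$ is the reflection representation of dimension $k-1$. Its sign component vanishes unless $i=k-1$, and $\Lambda^{k-1}\mathfrak h=\e$. This proves the first assertion.

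The Koszul complex has length $2k$, so $\W$ has projective dimension at most $k+1$. Its cohomology is supported on $Z_k$, which is irreducible of codimension $k+1$. The remaining assertions follow from Lemma \ref{depth}.
\end{proof}

\begin{thm}\label{main}
Let $I\subset\C[x,y]$ be an ideal of colength $N$, and let $G$ be a set of generators of $I$. Then $J(I)$ is generated by the polynomials
$$
T_p(f_1,\dots,f_k)(z_S),\qquad S\subset[N],\quad |S|=k\ge1,
$$
where $p(0)=0$, $\deg p<k$, and each $f_i$ has the form $y^cg$ with $g\in G$ and $0\le c<k$. More precisely, for every $m\le N$, those with $S\subset[m]$ generate $J(I)\cap A_m$.
\end{thm}

\begin{proof}
The polynomials lie in $J(I)$ by Lemma \ref{hold}. By induction on the number of points, it suffices to show that the listed $T_p(f)$ generate $K_k(I)$ for each $k\le N$.

Suppose that they do not. By Corollary \ref{diagonal}, the quotient of $K_k(I)$ by them has a non-zero fiber at some point of the diagonal. Translating the coordinates of the plane does not change the linear span of the listed polynomials, so we may assume that this point is the origin. We obtain a non-zero equivariant $A_k$-linear map
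$$
\xi:K_k(I)\to\C
$$
which kills all the listed $T_p(f)$.

The map $\xi$ defines a map of complexes $\bigoplus_SJ_S\omega_S\to(\C\otimes\e)[-k]$. Composing with the connecting morphism of \eqref{cube}, we get a morphism
$$
\tilde\xi:C_k(I)\to(\C\otimes\e)[1-k]
$$
in the derived category. It is non-zero on $H^{k-1}$. Since $\Psi$ is an equivalence, $\Psi(\tilde\xi):\G_I\to\W$ is non-zero. Its source lies in degrees $\le0$ and its target in degrees $\ge0$, so it amounts to a non-zero map of sheaves
$$
\alpha:\HH^0(\G_I)\to\HH^0(\W).
$$
By Lemma \ref{W}, $\alpha$ is non-zero on $U$, and therefore on the fiber at some point $I'_p$. We shall derive a contradiction by computing $\alpha$ on this fiber.

By Lemma \ref{product}(a), the fiber of $\G\otimes\OO'(1)$ at $(I,I'_p)$ is $(R(I'_p)\otimes_{A_k}I^{\otimes k})^\e$. This is a quotient of $\Lambda^k(I/I'_pI)$, and $I/I'_pI$ is spanned by the elements $y^cg$ with $c<k$. So the fiber of $\G$ is spanned by the values of the sections
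$$
s_f=\frac{f_1\wedge\cdots\wedge f_k}{1\wedge y\wedge\cdots\wedge y^{k-1}},
$$
where $f$ is as in the theorem. Here each $f_i$ has been extended to a section of $\I$ over an affine neighborhood $H$ of $I$, and the ratio is taken in $\Lambda^kB'$ over $H\times U$. It remains to show that $\xi(T_p(f))=0$ forces $\alpha(s_f)$ to vanish at $I'_p$. We prove this for arbitrary $f_i\in I$. Passing to the coordinates $(x+p(y),y)$, we may then assume that $p=0$, so that $I'_p\in\Sigma$.

Recall that $P_k|_\Sigma=A_k/(x_1,\dots,x_k)$. For any $M$, the derived restriction of $\Psi(M)$ to $\Sigma$ is therefore the Koszul complex $(\Lambda(\theta)\otimes M)^{S_k}$. The variables $\theta_1,\dots,\theta_k$ have degree $-1$, and they anticommute with each other and with the $\omega_a$. For the complexes in \eqref{cube}, the total differential is
$$
d=\sum_ax_a\frac{\partial}{\partial\theta_a}+\sum_a\omega_a .
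$$
Let $D(u)=D_0(f;u)$ and $\eta_S=\prod_{a\in S}(\theta_a\omega_a)$. In the Koszul complex of the middle term of \eqref{cube}, consider the invariant element of degree zero
$$
\gamma=\sum_{S\subset[k]}D[0,x_S]\,\eta_S .
$$
For $a\in S$, the coefficient of $\omega_a\eta_{S\setminus a}$ in $d\gamma$ is $x_aD[0,x_S]+D[0,x_{S\setminus a}]$. By \eqref{newton},
\begin{equation}\label{dgamma}
d\gamma=\sum_{S\ne\emptyset}D[x_S]\sum_{a\in S}\omega_a\,\eta_{S\setminus a}.
\end{equation}
Lemma \ref{hold} shows that this lies in $\Lambda(\theta)\otimes\bigoplus_S\J_S\omega_S$. Thus $\gamma$ gives a cocycle in $(\Lambda(\theta)\otimes C_k)^{S_k}$.

By Theorem \ref{key}, the class of this cocycle is a section of $\G|_{H\times\Sigma}$ whose image in $\OO_{H\times\Sigma}$ is the term $D(0)$ with $S=\emptyset$. By \eqref{D}, $s_f$ has the same image. Lemma \ref{product}(b) now shows that the class of $\gamma$ is the restriction of $s_f$.

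Specialize to the point $I\in H$. Up to sign, the connecting morphism sends the class of $\gamma$ to that of \eqref{dgamma}. The map defined by $\xi$ sends \eqref{dgamma} to
$$
\xi\big(T_0(f)\big)\sum_a\omega_a\,\eta_{[k]\setminus a}=0 .
$$
Hence $\alpha(s_f)$ vanishes on $\Sigma$, and in particular at $I'_0$. This is the required contradiction.
\end{proof}

To obtain a finite list, take $G$ finite and expand $T_p(f)$ in the coefficients $p_1,\dots,p_{k-1}$. For $I=I_\mu$ we can take monomials $f_i=x^{a_i}y^{b_i}$. Then
\begin{multline}\label{monomial}
T_p(f)=\sum_{0\le c_i\le a_i}(-1)^{|c|}\prod_i\binom{a_i}{c_i}\
\frac{\det\big(p(y_j)^{c_i}\,y_j^{\,b_i}\big)}{\det\big(y_j^{\,i-1}\big)}\\
\times h_{|a|-|c|-k+1}\big(x_1+p(y_1),\dots,x_k+p(y_k)\big),
\end{multline}
where $|a|=\sum a_i$. The coefficients of \eqref{monomial} are bihomogeneous generators of the annihilator of $\Delta_\mu$. The term independent of $p$ is zero or, up to sign, the product of $h_{|a|-k+1}(x)$ and a Schur function in $y$.

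\begin{rem}\rm
Put all $y_a=0$. Then $D_p(f;u)$ becomes the determinant of $f_1,\dots,f_k$ in the free $\C[u]$-module $A/(y^k)$, where $u=x+p(y)$. As the $f_i$ run through $I_\mu$, these determinants span the Fitting ideal of $A/(I_\mu+(y^k))$, which is generated by $u^{\mu'_1+\cdots+\mu'_k}$. So the relations become exactly \eqref{tanisaki}.
\end{rem}

\begin{rem}\rm
Let $I=(x^2,y^2)$. With $p=0$ and $k\le2$ we find $x_a^2$, $y_a^2$ and $(x_a+x_b)(y_a+y_b)$. For $f=(x^2,x^2y,y^2,y^3)$ and $p=p_1y$ we have $D_p=u^4$, and so $T_p(f)=\sum_a(x_a+p_1y_a)$. These relations already define a ring of dimension $24$. The relation $\sum_a y_a$ does not arise from $p=0$, so the parameter $p$ cannot be omitted.
\end{rem}

Since $X_N$ is flat over $H_N$, the fiber of its ideal sheaf at $I$ is $J(I)$. Lemma \ref{hold}, Theorem \ref{main} and Nakayama's lemma give

\begin{cor}
Over any affine open subset of $H_N$, the ideal of the isospectral Hilbert scheme $X_N\subset H_N\times\C^{2N}$ is generated by the polynomials $T_p(f)(z_S)$, where the $f_i$ are sections of $\I$.
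\end{cor}

\section{Syzygies and parking functions}

So far we have used only the top cohomology of $C_k$. The whole complex controls the higher syzygies, because $P_N$ can be rebuilt from the complexes $C_j$. Put $C_0=\OO$.

\begin{lem}\label{filtration}
The $S_N$-equivariant $\OO\otimes A_N$-module $P_N$ is quasi-isomorphic to a filtered complex with graded pieces
$$
{\rm Ind}_{S_j\times S_{N-j}}^{S_N}\big((C_j\otimes\e)[j]\otimes A_{N-j}\big),\qquad 0\le j\le N .
$$
\end{lem}

\begin{proof}
Use the sheaves $Q_S$ for $k=N$. Form the complex
$$
\bigoplus_{S'\subset S\subset[N]}Q_{S'}\,\theta_{S\setminus S'},\qquad
d=\sum_a(\rho_a-1)\frac{\partial}{\partial\theta_a},
$$
where $\rho_a:Q_{S'}\to Q_{S'\cup a}$ is the projection. Filtering by $|S|$ gives the stated pieces. Filtering by $|S'|$ instead gives the complexes $Q_{S'}\otimes\Lambda(\theta_a:a\notin S')$, with differential $-\sum\partial/\partial\theta_a$. These are exact except when $S'=[N]$, where we get the subcomplex $Q_{[N]}=P_N$.
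\end{proof}

For a complex $M$ with compatible actions of $A_m$ and $S_m$, put $\sigma_m(M)=(M\Lt_{A_m}\C)^\e$. Let ${\rm pr}:H_N\times H_j\to H_N$ be the projection. For $1\le m\le j\le N$, formula \eqref{nabla} gives
\begin{equation}\label{sigma}
\sigma_m(C_j\otimes\e)[j]\simeq R\,{\rm pr}_*\big(\sigma_m(P_j)\Lt\G\otimes\OO'(-1)\big)[j].
\end{equation}
The functor $R\,{\rm pr}_*$ raises degrees by at most $j-1$. So if $\sigma_m(P_j)$ lies in degrees $\le e$, then \eqref{sigma} lies in degrees $\le e-1$.

\begin{thm}\label{rows}
For $1\le m\le N$, the complex $\sigma_m(P_N)$ lies in degrees $\le1-m$. Consequently, for every $I\in H_N$, each Specht module which occurs in $\Tor_i^{A_N}(R(I),\C)$ has at most $i+1$ rows.
\end{thm}

\begin{proof}
We use induction on $N$. The case $m=1$ is clear, so let $m\ge2$. Let $e$ be the top degree in which $\sigma_m(P_N)$ has cohomology.

The pieces in Lemma \ref{filtration} are sums over subsets $S\subset[N]$ of size $j$. Group these subsets into $S_m$-orbits, and put $m'=|S\cap[m]|$. If $m-m'\ge2$, the orbit contributes nothing to $\sigma_m$, because a transposition in $[m]\setminus S$ acts trivially after tensoring with $\C$. Otherwise $m'\ge m-1\ge1$, and the contribution is $\sigma_{m'}(C_j\otimes\e)[j]$ tensored with a polynomial ring.

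For $j<N$, this lies in degrees $\le-m'\le1-m$, by \eqref{sigma} and induction. For $j=N$ it lies in degrees $\le e-1$. Thus $e\le\max(1-m,e-1)$, and so $e\le1-m$.

The bound is preserved when we restrict to $I$, and when we take the derived tensor product with $\C$ over the remaining variables. Hence $\Tor_i^{A_N}(R(I),\C)$ does not contain the sign representation of $S_m$ if $i<m-1$. A Specht module with $m$ rows does contain it.
\end{proof}

Taking the part of degree zero in $y$, we get the same bound for the syzygies of $R_\mu$ over $\C[x_1,\dots,x_N]$.

We now count relations. For $I$ supported at the origin, the space
$$
\overline K_k(I)=K_k(I)/\m K_k(I)
$$
consists of the relations among $k$ points which are needed in addition to those among fewer points. Put $w_k=(-1)^{k-1}\nabla h_k$, so that
$$
w_1=s_1,\qquad w_2=qt\,s_{11},\qquad w_3=q^2t^2\big(s_{21}+(q+t)s_{111}\big).
$$
By the compositional shuffle theorem \cite{CM}, $w_k$ is, up to a monomial factor, the generating function of the labeled Dyck paths of size $k$ which touch the diagonal only at their ends. Those with labels $1,\dots,k$ are the prime parking functions, and there are $(k-1)^{k-1}$ of them.

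\begin{lem}\label{parking}
The complex $W_k=\nabla(\C)[1-k]$ is a module in degree zero, with Frobenius character $w_k$. It is annihilated by $(x_a,y_a)^k$ for each $a$.
\end{lem}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. By Theorem \ref{bkr}, $W_k=R\Gamma(H_k,P_k\otimes\W)$. This lies in degrees $\ge0$ by Lemma \ref{W}.

For the opposite bound take $N=k$. As in the previous proof, $\W[k-1]=\sigma_N(P_N)$ has a filtration whose only pieces are the complexes \eqref{sigma} with $m=j$, for $j=N-1$ and $j=N$. Tensor such a piece with $P_N$ and take its cohomology on $H_N$. We compute this by pushing forward from $H_N\times H_j$ to $H_j$ first. By Lemma \ref{product}(a) with the two factors exchanged, the derived direct image of $P_N\otimes\G$ on $H_j$ is the flat sheaf $\I'^{\otimes N}$. The result is therefore
$$
R\Gamma\big(H_j,\ \sigma_j(P_j)\otimes\I'^{\otimes N}\otimes\OO(-1)\big)[j].
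$$
By Theorem \ref{rows}, it lies in degrees at most $(1-j)+(j-1)-j\le1-k$. So $W_k$ is a module, and its character is $(-1)^{k-1}\nabla h_k$.

By Lemma \ref{W}, $W_k=H^0(P_k\otimes\HH^0(\W))$, and $\HH^0(\W)$ is a sheaf on the reduced variety $Z_k$. Every ideal in $Z_k$ contains $(x,y)^k$, so $(x,y)^k$ annihilates $B|_{Z_k}$. As $P_k$ is a quotient of $B^{\otimes k}$, the last assertion follows.
\end{proof}

\begin{thm}\label{count}
For $I\in Z_N$ and $1\le k\le N$,
$$
\overline K_k(I)\simeq\big(I^{\otimes k}\otimes_{A_k}W_k^*\big)^{S_k}.
$$
Let $x^{a_0}y^{b_0},\dots,x^{a_d}y^{b_d}$ be the minimal generators of $I_\mu$, with $a_0>\cdots>a_d$. Then, coefficient by coefficient,
$$
\ch_{q,t}\overline K_k(I_\mu)\le w_k\big(t^{a_0}q^{b_0},\dots,t^{a_d}q^{b_d};\ q^{-1},t^{-1}\big).
$$
Equality holds if $a_{i-1}-a_i\ge k$ and $b_i-b_{i-1}\ge k$ for all $i$.
\end{thm}

\begin{proof}
By Corollary \ref{diagonal}, $S_k$ acts trivially on $\overline K_k(I)$. Using \eqref{top}, \eqref{nabla} and Lemma \ref{parking}, we find in the equivariant derived category
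$$
\overline K_k(I)^*=\Hom\big(C_k(I)\otimes\e,\ \C[1-k]\big)=\Hom\big(I^{\otimes k},W_k\big).
$$
This proves the first assertion.

Let $L$ be the span of the minimal generators of $I_\mu$. Then $(L^{\otimes k}\otimes W_k^*)^{S_k}$ maps onto $\overline K_k(I_\mu)$, and its character is the right side of the inequality. The syzygies of $I_\mu$ are generated by those between consecutive generators, whose coefficients are $x^{a_{i-1}-a_i}$ and $y^{b_i-b_{i-1}}$. Under the last hypothesis these annihilate $W_k$, in each of the $k$ sets of variables. The map is then an isomorphism.
\end{proof}

\section{Defining relations of the graded tensor product}

Let $\z=(\zeta_1,\dots,\zeta_N)$ be any distinct points of the plane. Let $I_\z$ be the ideal spanned by the leading homogeneous forms of the polynomials which vanish at these points.

Multiplying the points by $s\in\C^*$ gives a map $\C^*\to H_N$, which extends to $s=0$ with value $I_\z$. The pull-back of $P_N$ is a flat family of quotients of $A_N$, and its fiber at $s\ne0$ is the ring of functions on the orbit of $s\z$. By the uniqueness of the flat limit,
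$$
\gr\C[S_N\z]=R(I_\z).
$$
Formula \eqref{fusion} now reads $\F^*(\z)\simeq(\pi^{\otimes N}\otimes R(I_\z))^{S_N}$.

For example, take the points $(c_i,c'_j)$ with $(i,j)\in\mu$, where the $c_i$ are distinct and the $c'_j$ are distinct. Then $I_\z=I_\mu$, and $\F^*(\z)$ is bigraded. By Theorem \ref{haiman}, the irreducible $\gl_n$-module of highest weight $\lambda$ occurs in it with multiplicity $\widetilde K_{\lambda,\mu}(q,t)$. This is the module studied in \cite{KM}.

Combining Lemma \ref{SW} with Theorem \ref{main}, we obtain its relations, and those for every other configuration of points.

\begin{cor}
For any distinct points $\z$ of the plane and any $n\ge2$, the graded tensor product $\F^*(\z)$ is the quotient of the global Weyl module $V_N$ of $\gl_n\otimes\C[x,y]$ by the relations
$$
F\big(T_p(f_1,\dots,f_k)\big)\,w=0,\qquad 1\le k\le N,\quad f_i\in I_\z,\quad p\in\C[y],
$$
where $T_p$ is defined in \eqref{D} and \eqref{T}, and $F(\varphi)$ in \eqref{Fphi}.
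\end{cor}

\end{document}
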